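\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\yy}{\langle y\rangle}
\newcommand{\be}{\mathbf e}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\allowdisplaybreaks

\begin{document}

\title{Finite-time blow-up in an alarm-taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the alarm-taxis system of Haskell and Bell with Lotka--Volterra intraguild predation and logistic damping, whose global boundedness in several dimensions has been an open question. We answer it negatively in balls of dimension $N\ge7$ whenever the primary predator diffuses faster than the other two species, however weak the taxis and however strong the damping. Among radial initial data, blow-up occurs on an open set which is dense in $L^q$ for $q<N/2$. The secondary predator forms a converging viscous shock of radius asymptotic to $\big(4d_2(T-t)\log\log\frac1{T-t}\big)^{1/2}$. Ahead of it the prey survives and the primary predator becomes unbounded.
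\end{abstract}

\maketitle

\section{Introduction and main results}

A prey under attack may emit a signal which attracts an enemy of its attacker. This is the burglar alarm hypothesis, first put forward to explain the bioluminescence of dinoflagellates (cf. \cite{Burk,AT}). Haskell and Bell \cite{HB} modelled it by a system which in several dimensions takes the form
\begin{equation}\label{model}
\begin{cases}
u_t=d_1\Delta u+\mu_1u(1-u)-b_1uv-b_3uw,&x\in\Omega,\ t>0,\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u)+\mu_2v(1-v)+c_1uv-b_2vw,&x\in\Omega,\ t>0,\\
w_t=\Delta w-\chi\nabla\cdot(w\nabla(uv))+\mu_3w(1-w)+c_2vw+c_3uw,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $u,v,w$ are the densities of the prey, the primary predator and the secondary predator, $\Omega\subset\R^N$ is a bounded smooth domain, and all coefficients are positive. The product $uv$ is the intensity of the alarm.

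For $N=1$, solutions are global and bounded \cite{HB}. Jin, Wang and Wu \cite{JWW} proved boundedness for $N=2$ after replacing $uw$ by the ratio-dependent response $uw/(u+w)$, and they left the multi-dimensional problem for \eqref{model} open. Li and Wang \cite{LW} kept the term $uw$ and obtained planar boundedness under superquadratic damping of $w$. For \eqref{model} itself with $N=2$, Fuest and Lankeit \cite{FL} constructed global generalized solutions, and global classical ones when $\xi=0$. In higher dimensions, Zhang, Xu and Xin \cite{ZXX} obtained bounded solutions of a food chain model with alarm-taxis for large logistic coefficients. To our knowledge, no unbounded solution of \eqref{model} was known.

The structure of \eqref{model} speaks in favor of global existence. The prey is bounded by the maximum principle, and $w$ consumes both factors of the signal it follows. The two-component chemotaxis-consumption system has global classical solutions in every dimension, as Shi, Wang and Yang \cite{SWY} recently showed. Even for a produced signal, strong logistic damping prevents blow-up on convex domains \cite{Win10}. The purpose of this paper is to show that solutions of \eqref{model} can nevertheless blow up.

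Let $\Omega$ be a ball centered at the origin. We denote by $\mathcal X$ the set of positive radial triples in $[C^6(\bar\Omega)]^3$ with vanishing normal derivatives, with the $C^6$ topology.

\begin{theorem}[Finite-time blow-up]\label{T1}
Let $N\ge7$, and let the coefficients in \eqref{model} be any positive numbers with
\begin{equation}\label{cond}
d_2>\max\{d_1,1\}.
\end{equation}
Then there is an open set $\mathcal O\subset\mathcal X$, dense in $\mathcal X$ in the $L^q$ norm for every $1\le q<N/2$, with the following property. For $(u_0,v_0,w_0)\in\mathcal O$, the classical solution of \eqref{model} has a finite maximal existence time $T$, and there are $c,C>0$ such that
\[
c\le(T-t)\|w(\cdot,t)\|_{L^\infty}\le C\quad\text{for all }t\in[0,T).
\]
\end{theorem}

Our second result describes the singularity. It involves the positive decreasing function $G$ on $[0,\infty)$ from Lemma \ref{L-inv}, which depends only on $N$ and $\mu_3/(b_2+b_3)$.

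\begin{theorem}[Blow-up profile]\label{T2}
For the solutions in Theorem \ref{T1}, as $t\nearrow T$, the prey density $u(0,t)$ has a positive limit and
\[
\chi\,(uv)(0,t)\sim\frac{d_2}{G(0)}\log\log\frac1{T-t}.
\]
Moreover, with $R(t)=\big(4d_2(T-t)\log\log\frac1{T-t}\big)^{1/2}$, we have, locally uniformly in $\{|x|\ne1\}$,
\[
(b_2+b_3)(T-t)\,w(R(t)x,t)\to
\begin{cases}0,&|x|<1,\\ G(2\log|x|),&|x|>1.\end{cases}
\]
\end{theorem}

\begin{remark}
Under the hypotheses of Theorem \ref{T1}, no smallness condition on $\xi,\chi$ and no largeness condition on $\mu_1,\mu_2,\mu_3$ can give global classical solvability unless it depends on the initial data. Also, every positive constant equilibrium, stable or not, is an $L^q$ limit of data which blow up. We make no claim for $2\le N\le6$, where the question remains open. The restriction $N\geq7$ comes from the existence of $G$.
\end{remark}

The mechanism is as follows. Where $uv$ is large, alarm-taxis dominates diffusion, and $w$ advances towards the origin as a shock. Both $u$ and $v$ are consumed behind the shock, so the shock can continue to focus only if the signal ahead of it is maintained. Prey-taxis achieves this: it pushes $v$ away from the depleted region and into the core. The gain of $v$ and the loss of $u$ reach the origin only through Gaussian tails, and by \eqref{cond} the gain is exponentially larger than the loss. The radius $R(t)$ is the envelope in the law of the iterated logarithm for the random motion of the primary predator, as in Petrovsky's criterion \cite{Pet}.

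Our inviscid front is an analogue of Guderley's converging shock \cite{Gud} (see \cite{JLS} for a rigorous construction in gas dynamics). Viscous blow-up was derived from smooth inviscid implosions in \cite{MRRS}. Here the front is discontinuous, so viscosity is not a small perturbation, and the Reynolds number is itself an unknown which grows only like $\log\log\frac1{T-t}$. We use matched expansions in the manner of Goodman and Xin \cite{GX}. In the shock layer we adapt the antiderivative energy with reciprocal density weight from the stability theory of chemotactic waves \cite{JLW,LLW}. The form of the density statement is modelled on Winkler's result for the Keller--Segel system \cite{Win13}.

The paper is organized as follows. Section 2 contains local existence and the self-similar formulation. In Section 3 we construct the front, and in Section 4 we prove its linear stability for small viscosity. Theorems \ref{T1} and \ref{T2} are proved in Section 5. Section 6 is an appendix on the inviscid eigenvalue problem.

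\section{Local existence and preliminaries}

Below, $C,c,\kappa$ are positive constants independent of a small parameter $\ep$. A quantity is \emph{negligible} if it is $O(\ep^m)$ for every $m$. We write $A\lesssim B$ for $|A|\le\ep^{-C}B$, and we set $\yy=(1+|y|^2)^{1/2}$ and
\[
p=\frac N2,\quad k=\frac{\xi}{d_2-d_1},\quad\beta=\frac{b_3}{b_2+b_3},\quad\mu=\frac{\mu_3}{b_2+b_3},\quad\sigma(u)=\beta(1+ku)-1 .
\]
Given $T\in(0,1)$, introduce
\[
\tau=T-t,\quad s=-\log\tau,\quad y=x/\sqrt\tau,\quad z=ve^{-ku},\quad g=(b_2+b_3)\tau w,
\]
and $\cL_d=d\Delta_y-\frac y2\cdot\nabla_y$. Then \eqref{model} becomes
\begin{equation}\label{ss}
\begin{cases}
u_s=\cL_{d_1}u-\beta ug+f_1,\\
z_s=\cL_{d_2}z+k(d_1+d_2)\nabla u\cdot\nabla z+d_1k^2z|\nabla u|^2+\sigma(u)zg+f_2,\\
g_s=\cL_1g-g-\chi\nabla\cdot\big(g\nabla(ue^{ku}z)\big)-\mu g^2+f_3,
\end{cases}
\end{equation}
where
\[
f_1=\tau u(\mu_1-\mu_1u-b_1v),\quad f_2=\tau z(\mu_2-\mu_2v+c_1u)-kzf_1,\quad f_3=\tau g(\mu_3+c_2v+c_3u).
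\]
We call \eqref{ss} with $f_1=f_2=f_3=0$ the \emph{principal system}.

\begin{lemma}[Local existence]\label{L-loc}
For data in $\mathcal X$, problem \eqref{model} has a unique maximal classical solution. It is positive and radial, is continuous in time with values in $C^1\times C^1\times C^0$, and satisfies $u\le\max\{1,\|u_0\|_{L^\infty}\}$. If its existence time is finite, then its norm in $C^1\times C^1\times C^0$ is unbounded.
\end{lemma}

\begin{proof}
For $(u,z,w)$ the system is semilinear in this space, so the usual contraction argument applies (cf. \cite[Lemma 2.1]{FL}). The other assertions follow from uniqueness and the maximum principle.
\end{proof}

For functions on $e^{s/2}\Omega$ we put
\begin{align*}
[\cU]&=\sup\big\{\yy^{1/2}(|\nabla\cU_1|+|\nabla\cU_2|)+\yy|\cU_3|\big\},\\
|F|_*&=\sup\big\{\yy^{1/2}(|F_1|+|F_2|)+\yy(|F_3|+|F_4|)\big\}.
\end{align*}

\begin{lemma}\label{L-heat}
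Suppose that $\cU$ satisfies the Neumann condition, that $F_4\cdot\nu=0$, and that on $[s',s]\subset[0,\infty)$
\[
\partial_s\cU_i=\cL_{d_i}\cU_i+F_i\ \ (i=1,2),\qquad\partial_s\cU_3=\cL_1\cU_3-\cU_3+F_3+\nabla\cdot F_4 .
\]
Then $[\cU(s)]\le Ce^{-(s-s')/4}[\cU(s')]+C\sup_{[s',s]}|F|_*$.
\end{lemma}

\begin{proof}
For bounded $t$, the Neumann heat kernel satisfies $\mathsf G+\sqrt t|\nabla\mathsf G|\le Ct^{-p}e^{-|x-x'|^2/(Ct)}$ (see e.g. \cite[Lemma 2.2]{SWY}). In the original variables, $[\cdot]$ compares the two gradients with $\varpi_\tau(x)=\tau^{-1/4}(\tau+|x|^2)^{-1/4}$ and the third component with $\varpi_\tau^2$. For $\tau<\tau'$,
\[
\varpi_{\tau'}(x')\le C\big(1+|x-x'|^2/\tau'\big)^{1/4}(\tau/\tau')^{1/4}\varpi_\tau(x).
\]
Insert this into Duhamel's formula. For the initial gradients use $\nabla e^{t\Delta}f(x)=\int\nabla_x\mathsf G\,(f(x')-f(x))\,dx'$ and the convexity of $\Omega$.
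\end{proof}

\section{Construction of the converging front}

For $\ep>0$ let
\[
\rho=\ep|y|^2/4,\quad r=\log\rho,\quad\eta=r/\ep,\quad\theta_1=-\log(\ep\chi uv),\quad\theta_2=-\log u-\beta\theta_1,
\]
and $\be=(1,0)$. For radial functions the principal system reads
\begin{equation}\label{th}
\begin{cases}
\theta_s+\theta_r=\ep e^{-r}\big\{B(u)(\theta_{rr}+(p-1)\theta_r)+\mathsf Q(u;\theta_r)\big\}+g\be,\\
g_s+g_r+g+\mu g^2=(\partial_r+p)\big(\ep e^{-r}g_r+ge^{-\theta_1-r}\partial_r\theta_1\big).
\end{cases}
\end{equation}
Here $\mathsf Q$ is quadratic in $\theta_r$, and the matrix $B$ has eigenvalues $d_1,d_2$ and diagonal entries
\[
B_{11}=d_1-(d_2-d_1)\sigma(u),\qquad B_{22}=d_2+(d_2-d_1)\sigma(u)>0.
\]
If $(d_2-d_1)\sigma(u)<d_1$, then $B_{11}>0$ as well, and there is $\vartheta>0$ such that
\begin{equation}\label{sym}
\operatorname{diag}(1,\vartheta)\,B(u)\ \text{has positive definite symmetric part.}
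\end{equation}
Indeed, take $\vartheta=|B_{12}/B_{21}|$, or $\vartheta$ small or large if $B_{12}B_{21}=0$. Condition \eqref{sym} is open and convex in $\vartheta$, so we can choose $\vartheta=\vartheta(u)$ smooth.

\subsection{The inviscid front}
Let $\ep=0$ in \eqref{th}. A stationary solution $(\theta_1,g)=(\Theta,G)$ has $\Theta'=G$, and with $H=Ge^{-\Theta-r}$ it satisfies
\begin{equation}\label{ode}
(2H-1)\frac{G'}G=\mathsf F(G,H):=1+(\mu+H)G-(p-1)H,\qquad\frac{H'}H=\frac{G'}G-G-1 .
\end{equation}

\begin{lemma}\label{L-inv}
System \eqref{ode} has a positive analytic solution on $[0,\infty)$ with $G'<0$, $H'<0$ and $H(0)=1$. At the point $r_*$ where $H=\frac12$, we have $G=G_*:=\frac{p-3}{2\mu+1}$. The functions $\Theta=\log(G/H)-r$ and $e^rG$ are smooth in $e^{-r}\in[0,1]$, and $H$ is comparable to $e^{-2r}$.
\end{lemma}

\begin{proof}
Since $p>3$, the point $(G_*,\frac12)$ lies in the positive quadrant. It is an equilibrium of
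\[
\dot G=G\mathsf F,\qquad\dot H=H\big(\mathsf F-(2H-1)(1+G)\big).
\]
There $\mathsf F_G>0>\mathsf F_H$, and the Jacobian determinant is $-2GH(1+G)\mathsf F_G<0$. So it is a saddle, with stable eigenvalue $-\lambda_s$, say. The stable direction satisfies $(G\mathsf F_G+\lambda_s)\delta G=-G\mathsf F_H\delta H$. Reparametrizing the stable manifold by $\dot r=2H-1$, we obtain an analytic solution of \eqref{ode} near $r_*$ with $H'(r_*)=-\lambda_s/2$ and $G'(r_*)<0$.

While $G'\le0$ we have $H'\le-H$. At a zero of $G'$ nearest to $r_*$ we would have $\mathsf F=0$ and $H\mathsf F_H=-1-\mu G$, hence $(2H-1)(G'/G)'=\mathsf F_HH'>0$. On either side of $r_*$ this contradicts the negativity of $G'$ between that zero and $r_*$. Hence $G'<0$ throughout. As $G/H$ is increasing, $G<2G_*H$ for $r<r_*$. Thus the solution continues backwards until $H=1$, and we place this point at $r=0$.

As $r\to\infty$ we have $H=O(e^{-r})$ and $G'/G=-1-\mu G+O(H)$, so $e^rG$ has a positive limit. The system for $(\Theta,e^rG)$ in the variable $e^{-r}$ is regular at $0$.
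\end{proof}

Write $G_0=G(0)$. The linearization at this solution is
\begin{equation}\label{lin0}
\Psi_s+\Psi_r=\gamma,\qquad\gamma_s+\gamma_r+(1+2\mu G)\gamma=(\partial_r+p)\big(H(\gamma+\Psi_r-G\Psi)\big),
\end{equation}
and the shock will impose the boundary condition
\begin{equation}\label{bc0}
\Psi_r=\Psi_s+\big(1-p+(\mu+1)G_0\big)\Psi\quad\text{at }r=0 .
\end{equation}
A shift of the blow-up time gives the solution $\Psi=e^sG$. The next lemma, proved in the Appendix, says that there is no other non-decaying mode.

\begin{lemma}\label{L-mode}
Let $r_1>r_*$, and let $\Psi=e^sG\cT$ be a smooth solution of \eqref{lin0}--\eqref{bc0} on $0\le r\le r_1$. If $(\cT_s,\cT_r)=e^{(\lambda-1)s}(a(r),b(r))$ with $\RE\lambda\ge0$, then $a=b=0$.
\end{lemma}

\subsection{The viscous layer}
Suppose that ahead of the shock $u=u_-$ and $\theta_1=\log G_0$, and write $\sigma=\sigma(u_-)$. In the variable $\eta$ we set, to leading order,
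\[
g=G_0W,\qquad\theta_r=G_0q,\qquad-(\log u)_r=\beta G_0P,\qquad(\log z)_r=\sigma G_0Q .
\]
Then $q_1=(1+\sigma)P-\sigma Q$ and $q_2=\beta(P-q_1)$, and the layer equations are
\begin{equation}\label{layer}
W'=W(1-q_1),\qquad d_1P'=P-W,\qquad d_2Q'=Q-W .
\end{equation}
For $\sigma\ne0$, the last two are equivalent to $q=B(u_-)q'+W\be$.

\begin{lemma}\label{L-layer}
For small $|\sigma|$, system \eqref{layer} has a positive solution, smooth in $\sigma$, which converges exponentially to $(0,0,0)$ as $\eta\to-\infty$ and to $(1,1,1)$ as $\eta\to\infty$. Both equilibria are hyperbolic. The first is a repeller, and the second has a one-dimensional stable manifold.
\end{lemma}

\begin{proof}
The eigenvalues at the origin are $1,1/d_1,1/d_2$. For $\sigma=0$, those at $(1,1,1)$ are $1/d_2$ and the roots of $d_1\lambda^2-\lambda-1$, exactly one of which is negative. In this case $(W,P)$ solves a planar system. One branch of its stable manifold lies in the backward invariant triangle $0<W<P<1$. There $W$ and $P$ are monotone, so the branch comes from the origin. The bounded solution of the last equation is
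\[
Q(\eta)=d_2^{-1}\int_\eta^\infty e^{(\eta-\eta')/d_2}W(\eta')\,d\eta' .
\]
Since the origin is a repeller, the connection persists for small $\sigma$. The plane $W=0$ is invariant, so $W>0$. The integral formulas then give $P,Q>0$.
\end{proof}

Fix $\sigma_0>0$ so small that Lemma \ref{L-layer} holds for $|\sigma|\le\sigma_0$ and $(d_2-d_1)\sigma_0<d_1$. Let
\[
I=\{u:\ \sigma_0/2\le\sigma(u)\le\sigma_0\}\subset(0,\infty).
\]

\subsection{The approximate solution}

\begin{lemma}\label{L-app}
For $u_-\in I$ and small $\ep$ there is a smooth radial triple $(\bar u,\bar z,\bar g)(y)$, called the profile, with $\bar u,\bar z>0$, $\bar g\ge0$ and the following properties, uniformly in $u_-$.

\emph{(i)} For $r\le-\ep^{3/4}$ it equals $(u_-,z_-,0)$, where $\ep G_0\chi u_-e^{ku_-}z_-=1$. For $r\ge1/\ep+1$ it is constant and $\bar g=0$.

\emph{(ii)} It is a stationary solution of the principal system up to an error which, with all its derivatives, is $\yy^{-3/2}$ times a negligible quantity.

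\emph{(iii)} We have $\bar z\lesssim1$, $\nabla^j\bar g\lesssim\yy^{-2-j}$ for $j\ge0$, and $|\nabla^j\bar u|+|\nabla^j\bar z|\lesssim\yy^{-2-j}$ for $j\ge1$. The same bounds hold for the derivatives with respect to $u_-$ and $\ep$.

\emph{(iv)} Let $\theta^0=(\Theta,\,-\log u_--\beta\log G_0)$ and $r_+=\max\{r,0\}$. With a suitable translate of the layer, for $-1\le r\le1/\ep$,
\begin{gather*}
\bar\theta=\theta^0(r_+)+O(\ep),\qquad(\bar\theta',\bar g)=G(r_+)\,(q,W)(\eta)+O(\ep e^{-r}),\\
|\bar\theta''|+|\bar g'|\le C\big(e^{-r}\mathbf 1_{r>0}+\ep^{-1}e^{-\kappa|\eta|}\big).
\end{gather*}
For $\ep^{3/4}\le r\le 1/\ep$, $(\bar\theta,\bar g)=(\theta^0,G)+O(\ep)$ with all $r$-derivatives. For $\eta\le2$,
\begin{equation}\label{zlayer}
\log\frac{\bar z}{z_-}=\ep\,\sigma(u_-)G_0\int_{-\infty}^\eta Q+O(\ep^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=g-\ep e^{-r}g'-ge^{-\theta_1-r}\theta_1'$, $X=(\theta,J)$ and $Y=(\theta',g)$. The stationary form of \eqref{th} is
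\[
X'=\mathsf P(X,Y):=\big(\theta',\,-pJ+(p-1)g-\mu g^2\big),\qquad\ep Y'=\mathsf R(r,X,Y,\ep),
\]
with $\mathsf R$ analytic. Put $X_-=(\theta^0(0),0)$ and $Y_+=G_0(\be,1)$. At $r=\ep=0$ and $X=X_-$, the fast equation is \eqref{layer}. In particular $\partial_Y\mathsf R$ is invertible at $Y_+$.

\emph{Step 1: the outer series.} We seek $\sum\ep^i(X^i,Y^i)(r)$ on $r\ge0$, starting from $(\theta^0,G)$. At order $i$ we must integrate an equation for $\theta_2^i$ and solve an inhomogeneous stationary version of \eqref{lin0}. By \eqref{ab} with $\lambda=0$, the latter has the form $(r-r_*)f'=\mathsf M(r)f+\mathsf h(r)$ with analytic coefficients. The eigenvalues of $\mathsf M(r_*)$ are $0$ and a negative number, and $\mathsf h(r_*)$ lies in the range of $\mathsf M(r_*)$. So there is a power series solution, which converges because the singular point is regular. It continues to $[0,\infty)$. The functions $\theta^i$ and $e^rg^i$ are smooth in $e^{-r}\in[0,1]$, since their equations are regular at $e^{-r}=0$.

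The inviscid system is invariant under $\theta_2\mapsto\theta_2+c$ and under $(\theta_1,g)\mapsto(\theta_1(\cdot+c)+c,\,g(\cdot+c))$. Hence we may add to $X^i(0)$ any combination of
\begin{equation}\label{vec}
(0,1,0)\quad\text{and}\quad(1+G_0,0,J_0'),\qquad J_0':=(G(1-H))'(0)=-G_0H'(0)\ne0 .
\end{equation}

\emph{Step 2: the inner series.} We seek $X_-+\sum_{i\ge1}\ep^iX_i(\eta)$ and $\sum_{i\ge0}\ep^iY_i(\eta)$, where $Y_0=G_0(q,W)$ is the layer shifted by a constant $a_0$. For $i\ge1$, $X_i$ is found by integrating known terms from $-\infty$. Then $Y_i$ solves an inhomogeneous variational equation along $Y_0$. By Lemma \ref{L-layer} and induction, this equation has a solution which decays exponentially at $-\infty$ and differs from a polynomial $\hat Y_i$ of degree at most $i$ by an exponentially small term at $+\infty$. It is unique up to adding $a_iY_0'$. The function $X_i$ has the same form, with polynomial part $\hat X_i$.

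\emph{Step 3: matching.} After substituting $\eta=r/\ep$, the polynomial parts form a formal power series solution in $(r,\ep)$ with constant term $(X_-,Y_+)$. So do the Taylor series of the outer terms. Since $\partial_Y\mathsf R$ is invertible, induction on the degree shows that such a solution is determined by $X|_{r=0}$. It therefore suffices to arrange $\hat X_i(0)=X^i(0)$ for $i\ge1$. The value $\hat X_i(0)$ does not depend on $a_j$ for $j\ge i$. It depends on $a_{i-1}$ through the additive term $a_{i-1}\mathsf P(X_-,Y_+)=a_{i-1}(G_0,0,J_0')$. This vector and those in \eqref{vec} span $\R^3$. So the matching can be achieved at each order, smoothly in $u_-$.

\emph{Step 4: summation.} Sum both series by Borel's method, the inner one for $|r|\le\ep^{3/4}$. Interpolate with cutoff functions between the two sums on $\frac12\ep^{3/4}\le r\le\ep^{3/4}$, and between the inner sum and the constant state on $-\ep^{3/4}\le r\le-\frac12\ep^{3/4}$. In both overlaps the differences are negligible with all derivatives. On $1/\ep\le r\le1/\ep+1$, cut off to the limit at infinity. This gives (i)--(iv).

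Finally, the equations for $g$ and $J$ give by induction $|g_i|\le C_i(1+|\eta|)^{2i}W$ for the inner terms. Since $\ep\eta^2\le\ep^{1/2}$ in the inner region, $\bar g\ge0$.
\end{proof}

\section{Linear stability of the front}

Let $(\psi,\gamma)$ be a perturbation of $(\bar\theta,\bar g)$, and write $\gamma=\Phi'+p\Phi$ and $U=(\Phi,\psi)$. The linearization of \eqref{th} is $U_s=\mathbb LU$, where
\begin{equation}\label{Lop}
\begin{aligned}
(\mathbb LU)_\Phi&=\ep e^{-r}\gamma'-\Phi'-\Phi+h_1\gamma+h_2\psi_1'-\bar gh_1\psi_1-2\mu(\bar g\Phi-\cK),\\
(\mathbb LU)_\psi&=\ep e^{-r}(B(\bar u)\psi''+B_1\psi')+B_0\psi-\psi'+\gamma\be .
\end{aligned}
\end{equation}
Here
\[
(h_1,h_2)=e^{-\bar\theta_1-r}(\bar\theta_1',\bar g),\qquad\cK(r)=\int_{-1}^re^{-p(r-r')}\bar g'\Phi\,dr',
\]
$B_1$ is bounded, and $|B_0|\le C(\ep+e^{-\kappa|\eta|})$. We consider $\mathbb L$ on $(-1,1/\ep)$ with Dirichlet conditions. In this section $H$ stands for $H(r_+)$. By Lemma \ref{L-app},
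\begin{equation}\label{h12}
(h_1,h_2)=H\,(q_1,W)+O(\ep e^{-2r}).
\end{equation}

A shift of the blow-up time generates the mode $(\psi,\gamma)=(\bar\theta',\bar g+\bar g')$, that is,
\[
\cZ=\Big(\bar g-(p-1)\int_{-1}^re^{-p(r-r')}\bar g\,dr',\ \bar\theta'\Big).
\]
Differentiating the stationary equations in $r$ shows that $\mathbb L\cZ-\cZ$ is negligible. To remove this mode, fix $0\le\varphi\in C_c^\infty(0,r_*)$, $\varphi\not\equiv0$, and set
\[
\ell(U)=\frac{\int\varphi\psi_1}{\int\varphi\bar\theta_1'},\qquad\widetilde{\mathbb L}U=\mathbb LU-2\ell(U)\cZ .
\]

We now define the energy norm. Let $\mathcal M(\eta)=\int_{-\infty}^\eta W$ and $\omega=W\max\{1,\ep/\mathcal M\}$. As $\eta\to-\infty$ we have $W/\mathcal M=1+O(e^{\kappa\eta})$. Hence $\omega=W+O(\ep)$, and $\omega$ is comparable to $\min\{1,e^\eta\}+\ep$. Let $r_1<r_2$ be given by $H(r_1)=\frac13$ and $H(r_2)=\frac14$. For $\Lambda\ge1$ put
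\[
\|U\|^2=\int\Big(\frac{|\Phi|^2}{\omega H}+|\psi_1|^2+\vartheta(\bar u)|\psi_2|^2\Big)e^{-\Lambda(r-r_1)_+}dr,\qquad\mathcal E^2=\ep\|e^{-r/2}U'\|^2 .
\]
A star denotes complex conjugation.

\subsection{Energy estimate}

\begin{lemma}\label{L-en}
There are $c,C>0$ independent of $\Lambda$ such that, for $\ep$ small depending on $\Lambda$, the equation $(\lambda-\widetilde{\mathbb L})U=F$ implies
\[
(\RE\lambda-C)\|U\|^2+c\Lambda\|\mathbf 1_{r>r_1}U\|^2+c\,\mathcal E^2\le\|F\|\,\|U\|.
\]
\end{lemma}

\begin{proof}
Take the real part of the scalar product with $U$. By \eqref{sym}, the second-order terms give $c\,\mathcal E^2$. We call a term harmless if it is at most $C\|U\|(\|U\|+\mathcal E)$. The local zero-order terms and $\ell(U)\cZ$ are harmless. So are all terms in which a derivative of $U$ carries a factor $O(\sqrt\ep e^{-r/2})$ relative to the weights.

For the nonlocal term, the Cauchy--Schwarz inequality gives, for $r\le r_1$,
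\begin{equation}\label{hardy}
|\Phi(r)|^2\le\int_{-1}^r\omega\int_{-1}^r\frac{|\Phi'|^2}\omega\le C(1+\eta_+)\,\mathcal E^2 .
\end{equation}
Thus the part of $\bar g'$ bounded by $C\ep^{-1}e^{-\kappa|\eta|}\mathbf 1_{r\le r_1}$ contributes to $\cK$ at most $C\mathcal Ee^{\kappa\eta}$ for $r<0$ and $C\mathcal Ee^{-pr}$ for $r>0$. The rest of $\bar g'$ is bounded and supported in $r>0$, and it contributes a bounded operator because $p>1$. Since $\omega\ge c\ep$, the term $\cK$ is harmless. Moreover,
\begin{equation}\label{Kb}
|\cK|\le C(\|U\|+\mathcal E)\quad\text{for }r\le r_2 .
\end{equation}

After integrating $\Phi''$ by parts, the coefficient of $\RE(\Phi'\Phi^*)/(\omega H)$ is $1-h_1-\ep e^{-r}\omega'/\omega$, up to harmless terms. By \eqref{layer},
\[
\ep\omega'/\omega=1-q_1-V_0,\qquad V_0=(W/\mathcal M)\mathbf 1_{\mathcal M<\ep}.
\]
This quantity is bounded, and it is $O(e^{-\kappa|\eta|})$ outside $-C|\log\ep|\le\eta\le0$. So by \eqref{h12} the coefficient equals $V_0+1-H+O(\ep|\log\ep|e^{-r})$. As $V_0/\omega=\ep^{-1}\mathbf 1_{\mathcal M<\ep}$, the term with $V_0$ integrates to a nonnegative point value of $|\Phi|^2/(2\ep)$.

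We may also replace $h_2$ by $\omega H$, because $|h_2-\omega H|/\sqrt{\omega H}\le C\sqrt\ep e^{-r}$. Up to harmless terms, the remaining first-order terms are then $\frac12\int e^{-\Lambda(r-r_1)_+}\mathcal F'$, where
\[
\mathcal F=\frac{1-H}{\omega H}|\Phi|^2-2\RE(\Phi\psi_1^*)+|\psi_1|^2+\vartheta|\psi_2|^2 .
\]
Here we used that $(1-H)\omega'$ is bounded, since $1-H$ vanishes for $r\le0$. For $r>r_1$ we have $H\le\frac13$, so $\mathcal F$ is uniformly positive definite relative to the energy density. An integration by parts and Young's inequality finish the proof.
\end{proof}

We fix $\Lambda\ge10$ so large that $c\Lambda\ge2(C+2)$.

\subsection{Resolvent estimate}

\begin{lemma}\label{L-res}
There is $\delta_0>0$ such that $\|U\|\lesssim\|(\lambda-\widetilde{\mathbb L})U\|$ for all $\RE\lambda\ge-\delta_0$, $u_-\in I$ and small $\ep$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $\ep\to0$, with $u_-$ convergent and $\liminf\RE\lambda\ge0$, along which $\|U\|=1$ and $F=(\lambda-\widetilde{\mathbb L})U$ is negligible. Lemma \ref{L-en} gives
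\begin{equation}\label{norm}
|\RE\lambda|+\mathcal E\le C,\qquad\|\mathbf 1_{r\le r_1}U\|^2\ge\tfrac12 .
\end{equation}
Testing the equation with $U$ times a cutoff which equals $1$ on $r\le r_1$, we also get $|\lambda|\le C\ep^{-1/2}$. Put $\varrho=\ep^{3/4}$.

\emph{Step 1: the core and the layer.} For $r\le-\varrho$ the profile is constant, and
\[
(\lambda+1)\Phi+\Phi'=\ep e^{-r}(\Phi''+p\Phi')+F_\Phi .
\]
Test with $d^{2m}\Phi^*$, where $d=(-\varrho-r)_+$ and $m$ is large. The transport term gives $m\int d^{2m-1}|\Phi|^2$, which absorbs the errors where $d\ge C_m\ep$. Hence $\int d^{2m}(|\Phi|^2+\ep|\Phi'|^2)\le C_m\ep^{2m-1}$ for all large $m$, and $\Phi$ is negligible in $H^1(-1,-2\varrho)$. The same argument, with \eqref{sym}, then applies to $\psi$. So $U$ is negligible in $H^2(-1,-3\varrho)$.

Integrate from $-3\varrho$ as in \eqref{hardy}, and use $\omega(r')\le C\omega(r)$ for $r'\le r$. This gives
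\begin{equation}\label{lay}
\|\mathbf 1_{r\le3\varrho}U\|^2\le C\varrho^2/\ep=C\ep^{1/2},\qquad|\Phi|^2\le C\mathcal M(\eta)+o(1)\quad\text{for }|r|\le3\varrho .
\end{equation}
We integrate the $\psi$ equation across the layer. Since $|\lambda|\int_{|r|\le3\varrho}|U|\le C\ep^{1/8}$, we obtain
\begin{equation}\label{RH}
\psi-\Phi\be-\ep e^{-r}B(\bar u)\psi'\to0\quad\text{uniformly on }|r|\le3\varrho .
\end{equation}

\emph{Step 2: the flux.} For $0<r\le r_2$ let
\[
\mathcal A=\begin{pmatrix}1-H&-H&0\\-1&1&0\\0&0&1\end{pmatrix},\qquad\mathcal B=e^{-r}\operatorname{diag}(1,B(\bar u)),\qquad V=\mathcal AU-\ep\mathcal BU' .
\]
By \eqref{h12} and \eqref{Kb},
\begin{equation}\label{Veq}
V'=-\lambda U+F+O\big(1+|U|+(\ep+e^{-\kappa\eta})|U'|\big).
\end{equation}
The matrix $\mathcal A$ is symmetric with respect to $\operatorname{diag}(1/H,1,\vartheta)$. It has the simple eigenvalues $\nu_0=1$ and $\nu_\pm=1-H/2\pm(H+H^2/4)^{1/2}$. Only $\nu_-$ vanishes, and only at $r_*$. Let $U_j,V_j$ be the components in a smooth orthonormal eigenbasis.

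On $[\varrho,r_*/2]$ we have $V_j'=-\lambda V_j/\nu_j+O_{L^2}(1)$, because $\ep|\lambda|\,\|U'\|_{L^2}\le C$. Since $\RE\lambda$ is bounded, the moduli $|V_j|$ are bounded in $H^1(\varrho,r_*/2)$. With \eqref{lay} this gives, for small $\delta>0$,
\begin{equation}\label{near}
\|\mathbf 1_{r\le2\delta}U\|^2\le C\delta+o(1).
\end{equation}
By \eqref{RH}, the last two entries of $V(\varrho)$ tend to zero. Computing the eigenvectors at $H=1$, we find $V_0=o(1)$ and $|V_+|=\frac{\sqrt5-1}2|V_-|+o(1)$ at $r=\varrho$. Also $-1<\nu_-<0$ and $\nu_+>1$ there. The H\"older continuity of $|V_j|$ therefore yields, for each integer $m\geq0$,
\begin{equation}\label{sign}
\sum_j\nu_j^{-2m-1}|V_j|^2\le C_m\sqrt\delta+o(1)\quad\text{on }[\delta,2\delta].
\end{equation}

\emph{Step 3: higher derivatives.} On compact subintervals of $(0,r_2)$ we may assume that $F$ is negligible with as many derivatives as needed. Indeed, subtracting from $U$ a solution of $-\ep\mathcal BU_1''=F$ changes $U$ negligibly in $H^2$ and improves the remainder by one derivative, and this can be repeated.

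In the eigenbasis, with $\mathcal N=\operatorname{diag}(\nu_j)$, the equation has the form
\begin{equation}\label{char}
\lambda U+\mathcal NU'=\ep\widehat{\mathcal B}U''+O(\ep)U'+O(1)U+O(1)\cK-2\ell(U)\cZ+F .
\end{equation}
The coefficients are bounded with all derivatives, $\widehat{\mathcal B}$ has positive definite symmetric part, and $\cK'+p\cK=\bar g'\Phi$. For $\frac14\le H\le1$ we have $\partial_H\nu_-<-1<\nu_-$ and $\partial_H\nu_+<1<\nu_+$. Since $H'<0$, it follows that $\nu_j'-H'\nu_j\ge c>0$ for all three $j$.

Differentiate \eqref{char} $m$ times and test with $\zeta^2e^{2mH}U^{(m)}$, where $\zeta\in C_c^\infty(0,r_2)$. We obtain
\begin{multline}\label{high}
(cm-C)\int\zeta^2e^{2mH}|U^{(m)}|^2+c\ep\int\zeta^2|U^{(m+1)}|^2\\
\le\int\zeta\zeta'e^{2mH}\sum_j\nu_j|U_j^{(m)}|^2+C_{m,\zeta}\big(1+\|U\|_{H^{m-1}}^2+\ep\|U\|_{H^m}^2\big).
\end{multline}
The norms are taken over the support of $\zeta$, and $c,C$ do not depend on $m$ or $\zeta$. By induction, \eqref{high} first gives the crude local bound $\|U\|_{H^m}\le C_m\ep^{-m/2}$.

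On an interval not containing $r_*$, equation \eqref{char} gives
\[
\|U\|_{H^m}\le C_m\big(1+\ep\|U\|_{H^{m+1}}+(1+|\lambda|)\|U\|_{H^{m-1}}\big).
\]
By interpolation, $\ep\|U\|_{H^{m+1}}\le C\ep^{1/4}(\|U\|_{H^m}+\ep^{3i/4}\|U\|_{H^{m+i}})$. The last term is bounded for $i=2m$. Hence, on such intervals,
\begin{equation}\label{Hm}
\|U\|_{H^m}\le C_m(1+|\lambda|)^m .
\end{equation}
Now let $\zeta$ increase from $0$ to $1$ on $[\delta,2\delta]$, equal $1$ on $[2\delta,r_1]$, and decrease to $0$ inside $[r_1,r_2)$. Then \eqref{high} with large $m$, together with interpolation, extends \eqref{Hm} across $r_*$.

\emph{Step 4: $\lambda$ is bounded.} Suppose that $|\lambda|\to\infty$, and fix $m$ with $cm-C\ge1$. Since $\ep|\lambda|\to0$, \eqref{char} and \eqref{Hm} give $\mathcal N^mU^{(m)}=(-\lambda)^mU+o(|\lambda|^m)$ in $L^2_{\rm loc}(0,r_2)$. Also $U_j=V_j/\nu_j+o(1)$ in $L^2(\delta,2\delta)$. Divide \eqref{high} by $|\lambda|^{2m}$. The flux term is nonpositive on $[r_1,r_2]$, where all $\nu_j>0$, and on $[\delta,2\delta]$ it is controlled by \eqref{sign}. Therefore
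\[
\int_{2\delta}^{r_1}|U|^2\le C_m\sqrt\delta+o(1),
\]
with $C_m$ independent of $\delta$. For small $\delta$, this and \eqref{near} contradict \eqref{norm}.

\emph{Step 5: the limit.} Along a subsequence, $\lambda$ converges to a number with nonnegative real part, still called $\lambda$. By \eqref{Hm}, $U$ converges locally in $(0,r_2)$ to a smooth limit $U^0$. By \eqref{norm} and \eqref{near}, $U^0\not\equiv0$ on $(0,r_1]$.

To find the boundary values of $U^0$, regard $U$ as a function of $\eta$. Then $U_\eta$ is bounded in $L^2$. By \eqref{lay}, \eqref{RH} and the equation, $U$ converges in $C^1_{\rm loc}(\R)$ along a subsequence. The limit satisfies
\[
\Phi_{\eta\eta}=(1-q_1)\Phi_\eta-W\psi_{1\eta},\qquad\psi=\Phi\be+B(u_-)\psi_\eta,\qquad|\Phi|^2\le C\mathcal M .
\]
So $(\Phi_\eta,\psi_\eta)$ is an $L^2$ solution of the variational equation of the layer. By Lemma \ref{L-layer} it is a multiple of $(W',q')$, and hence $(\Phi,\psi)=A_0(W,q)$ for some constant $A_0$.

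For fixed $\eta_0>0$, \eqref{Veq} gives $|V(\delta)-V(\ep\eta_0)|\le C\sqrt\delta+Ce^{-\kappa\eta_0}+o(1)$. Let $\ep\to0$, then $\eta_0\to\infty$ and $\delta\to0$. Since $\mathcal A(0)$ is invertible, $U^0(0+)=A_0(1,1,0)$. By dominated convergence and \eqref{hardy}, the limit of $\cK$ has the boundary value $G_0A_0\int WW'=G_0A_0/2$.

Thus $U^0$ solves the limiting equation $(\lambda-\mathbb L^0)U^0=-2\ell_0\cZ^0$, where $\ell_0=\lim\ell(U)$, with
\begin{equation}\label{bc1}
\Phi=\psi_1,\qquad\psi_2=0,\qquad\cK=G_0\psi_1/2\qquad\text{at }r=0 .
\end{equation}
The limit $\cZ^0$ satisfies $\mathbb L^0\cZ^0=\cZ^0$ and \eqref{bc1}. Choose $A(s)$ with $A'-A=2\ell_0e^{\lambda s}$. Then $e^{\lambda s}U^0+A(s)\cZ^0$ solves the homogeneous evolution equation. Its component $\Psi=e^{\lambda s}\psi_1+A(s)G$ satisfies \eqref{lin0}. Evaluating the $\Phi$ equation at $r=0$, where $H=1$, and using \eqref{bc1}, we get \eqref{bc0}.

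Lemma \ref{L-mode} now applies with $a=(\lambda-1)\psi_1/G+2\ell_0$ and $b=(\psi_1/G)'$. It gives $\psi_1=\ell_0G$ and $(\lambda+1)\ell_0=0$, so $\psi_1=0$. Then $\Phi'+p\Phi=0$ and $\psi_2'+\lambda\psi_2=0$, with zero values at $r=0$. Hence $U^0=0$ on $(0,r_1]$, a contradiction.
\end{proof}

\begin{lemma}\label{L-semi}
We have $\|e^{s\widetilde{\mathbb L}}\|\lesssim e^{-\delta_0s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
This is the Gearhart--Pr\"uss argument \cite{Pr}. For fixed $\ep$, $\widetilde{\mathbb L}$ generates an analytic semigroup and has compact resolvent. Lemma \ref{L-en} gives $\|e^{s\widetilde{\mathbb L}}\|\le e^{Cs}$. By Lemma \ref{L-res}, the resolvent exists and is $\lesssim1$ on $\RE\lambda\ge-\delta_0$. Multiply $e^{s\widetilde{\mathbb L}}U$ by a cutoff rising from $0$ to $1$ on $0\le s\le1$, and apply the Laplace transform and Plancherel's theorem. This gives $\int_1^\infty e^{2\delta_0s}\|e^{s\widetilde{\mathbb L}}U\|^2ds\lesssim\|U\|^2$. The bound $e^{Cs}$ on unit time intervals turns this into the pointwise estimate.
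\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

To a perturbation $\cU$ of $(\bar u,\bar z,\bar g)$ we associate $U=(\Phi,\psi)$ by the linear formulas
\[
\psi=\frac{\partial\theta}{\partial(u,z)}(\bar u,\bar z)\,(\cU_1,\cU_2),\qquad\Phi=\int_{-\infty}^re^{-p(r-r')}\cU_3\,dr' ,
\]
and we write $\ell(\cU)=\ell(U)$. The mode $\cZ$ corresponds to $(\partial_r\bar u,\partial_r\bar z,\bar g+\partial_r\bar g)$, which we also call $\cZ$. Fix $C_1$ with $[\cZ]\le\frac14\ep^{-C_1}$. A large exponent $K$ will be chosen below. The exponents hidden in $\lesssim$ never depend on $K$.

\subsection{Initial data and trapped solutions}
Let $K_0>1+\max I$, let $M_0$ be large depending on $K$ and $K_0$, and put $T_0=e^{-M_0^4}$. Take the profile with $\ep=1/M_0$ and with $u_-$ the midpoint of $I$. Denote by $(u^\circ,z^\circ,w^\circ)(x,t)$ this profile written in the original variables with blow-up time $T_0$.

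We call data in $\mathcal X$ \emph{admissible} if $u_0<K_0$ and the difference $(\hat u,\hat z,\hat w)=(u_0,z_0,w_0)-(u^\circ,z^\circ,w^\circ)(\cdot,0)$ satisfies
\begin{equation}\label{adm}
\|(\hat u,\hat z,\hat w)\|_{C^6}<e^{M_0^2},\qquad|\hat u(0)|+|\hat z(0)|<T_0 .
\end{equation}
Fix such data. We extend the solution to $t<0$ by $(u^\circ,z^\circ,w^\circ)(\cdot,t)+(\hat u,\hat z,\hat w)$, and view it in the variables \eqref{ss} with
\[
T=T_0(1+h),\qquad|h|\le2M_0^{-K},\qquad s_0=-\log T .
\]
The solution itself does not depend on $h$.

For $s_0-M_0^3\le s\le s_0$ we have $\tau\le e^{-M_0^4/2}$ and $\yy\le C\tau^{-1/2}$. On this interval, therefore, $u$ is bounded and the correction is $O(e^{-M_0^3})$ in $[\cdot]$. The extension satisfies \eqref{ss} up to an error which is negligible in $|\cdot|_*$, and which is $O(e^{-M_0^3})$ in $C^4$ on $\{|y|^2\le4\rho_1M_0\}$ for each fixed $\rho_1<1$. We include this error in the $f_i$.

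At each time define
\[
u_-(s)=u(0,s),\qquad M(s)=G_0\chi(uv)(0,s),\qquad\ep(s)=1/M(s).
\]
Let $\cU^s$ be the difference between $(u,z,g)$ and the profile with these parameters, and let $\alpha(s)=\ell(\cU^s(s))$. We say that the solution is \emph{trapped} at time $s$ if
\begin{gather}
|\alpha(s)|\le\ep(s)^K,\label{tr1}\\
[\cU^s(s)]\le\ep(s)^{K-C_1},\qquad u_-(s)\in I,\qquad M_0/2\le M(s)\le s^{1/3}.\label{tr2}
\end{gather}
For $s_0-M_0^3\le s\le s_0$, Taylor's formula gives $\cU^s(s)=\frac{hT_0}{T_0-t}\cZ+O(M_0^{C-2K})$ in $[\cdot]$. So \eqref{tr2} holds there with room to spare, and
\begin{equation}\label{al0}
\alpha(s_0)=h+O(M_0^{C-2K}).
\end{equation}

In the next two subsections we assume that the solution is trapped on $[s_0,s_1]$. We freeze the parameters at $s_1$, writing $\ep=1/M=\ep(s_1)$ and $\cU=\cU^{s_1}$, and we define $\rho$ and $r$ with this $\ep$.

\subsection{Estimates in the core}

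\begin{lemma}\label{L-core}
On $[s_1-4M^2,s_1]$ we have
\begin{equation}\label{crude}
[\cU]+|\cU_1(0,s)|+|\cU_2(0,s)|\lesssim\ep^K .
\end{equation}
On $[s_1-2M^2,s_1]$, $\cU$ and $\nabla\cU$ are negligible in $\{r\le-\frac14\}$. On the same interval, for fixed $\kappa_1<1/\max\{d_1,1\}$, $\kappa_0<1/d_2$ and $M$ large,
\begin{equation}\label{drift}
|u_-'(s)|\le e^{-\kappa_1M},\qquad|M'(s)|\le e^{-\kappa_0M}.
\end{equation}
\end{lemma}

\begin{proof}
Go backwards from $s_1$ as long as $M(s)/M\in[\frac12,2]$. By \eqref{tr2} we have $|\nabla u|+|\nabla z|+|g|\lesssim\ep^K$ on $|y|\le1$. Testing \eqref{ss} with a fixed bump function shows that $u(0,s)$ and $z(0,s)$ change by $\lesssim\ep^K$ over any interval of length at most $4M^2$. So we reach $s_1-4M^2$, and Lemma \ref{L-app}(iii) gives \eqref{crude}. On this interval $\tau\le e^{-M^3/2}$.

Fix $\rho_1<1$. The profile is constant in a neighborhood of $\{\rho\le\rho_1\}$. So \eqref{crude} and interior parabolic estimates show that $g,\nabla u,\nabla z$ and their first three spatial derivatives are $\lesssim\ep^K$ there, for $s\ge s_1-3M^2$.

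Let $\mathcal D_1$ be the largest modulus of a spatial derivative of $g$ of order $0$, $1$ or $2$. Let $\mathcal D_2$ and $\mathcal D_3$ be the largest modulus of a derivative of order $1$ or $2$ of $u$ and of $\log z$, respectively. Differentiating \eqref{ss}, we see that each derivative $f$ occurring in $\mathcal D_i$ satisfies
\[
|f_s-\cL_df+\lambda_ff|\le\ep(|\nabla f|+\mathcal D_i)+C\sum_{j<i}\mathcal D_j+e^{-M^3/10},
\]
where $\lambda_f\ge\frac12$ and $d=1,d_1,d_2$ for $i=1,2,3$. If $d\kappa<1$ and $C_\kappa$ is large, the function
\[
\mathsf B_\kappa=e^{-\kappa\rho_1M}\big(e^{\kappa|y|^2/4}+C_\kappa\big)+e^{-(s-s_1+3M^2)/8}
\]
satisfies $(\partial_s-\cL_d+\frac12)\mathsf B_\kappa-\ep|\nabla\mathsf B_\kappa|\ge\frac14\mathsf B_\kappa$. It is at least $1$ on the parabolic boundary. We apply the maximum principle for $i=1,2,3$ in turn. For $\rho\le\rho_1$ and $s\ge s_1-2M^2$ it gives
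\[
\mathcal D_1+\mathcal D_2\le Ce^{\kappa(\rho-\rho_1)M}\ \text{ if }\kappa<\frac1{\max\{d_1,1\}},\qquad\mathcal D_3\le Ce^{\kappa(\rho-\rho_1)M}\ \text{ if }\kappa<\frac1{d_2}.
\]
Evaluating \eqref{ss} at $y=0$, with $\rho_1$ close to $1$, we obtain \eqref{drift}. The negligibility of $\cU$ and $\nabla\cU$ follows from these bounds and \eqref{drift}.
\end{proof}

The next lemma shows that the primary predator accumulates in the core. Let
\[
\underline z(s)=\min\{z(y,s):\ |y|^2\le4M(s)\}.
\]

\begin{lemma}\label{L-gain}
We have $0\le z(0,s)-\underline z(s)\le1$ on $[s_0,s_1]$. If $s'\ge s_0$ and $s_1=s'+M(s')^2$, then for fixed $\kappa_2>1/d_2$ and $M$ large,
\[
\underline z(s_1)\ge\underline z(s')+e^{-\kappa_2M(s')}.
\]
\end{lemma}

\begin{proof}
Recall that $z_-$ is comparable to $1/\ep$, that $\sigma(u_-)\ge\sigma_0/2$, and that $Q>0$. So \eqref{zlayer} and \eqref{crude} give the first assertion. They also give $c_0>0$ with
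\begin{equation}\label{shell}
z\ge z(0,s')+c_0\quad\text{for }|\rho-1|\le\ep,\ s'\le s\le s_1 .
\end{equation}
In particular, on $[s',s_1]$, $\underline z$ is the minimum of $z$ over the fixed ball $\{\rho\le1\}$.

In this ball $\sigma(u)>0$, $g\ge0$ and $|\nabla u|\le C\sqrt\ep$. Hence \eqref{ss} gives
\[
z_s\ge\cL_{d_2}z+\mathbf b\cdot\nabla z-e^{-M^3/10},\qquad|\mathbf b|\le C\sqrt\ep .
\]
Choose $\kappa\in(1/d_2,\kappa_2)$, and put $\kappa(s)=\kappa+M^2e^{-\ep(s-s')}$ and $\mathsf E=e^{\kappa(s)(\rho-1)M}$. Then
\[
(\cL_{d_2}+\mathbf b\cdot\nabla)\mathsf E\ge\kappa(s)\Big(d_2p+(d_2\kappa-1)\frac{|y|^2}4-C\sqrt\ep|y|\Big)\mathsf E\ge\kappa(s)\mathsf E\ge\mathsf E_s .
\]
Thus $\underline z(s')+c_0(\mathsf E-e^{-M^2})-(s-s')e^{-M^3/10}$ is a subsolution. It lies below $z$ on the parabolic boundary, by \eqref{shell} and because $\mathsf E\le e^{-M^2}$ when $s=s'$ and $\rho\le1-\ep$. At time $s_1$ we have $\mathsf E\ge\frac12e^{-\kappa M}$ in the whole ball. The comparison principle gives the claim.
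\end{proof}

\begin{lemma}\label{L-par}
On $[s_0,s_1]$ we have $|u_-(s)-u_-(s_0)|\le Ce^{-cM_0}$, $M(s)\ge\frac34M_0$ and $M(s)^3<s$. If the solution is trapped for all $s\ge s_0$, then $u_-(s)$ converges and $M(s)/\log s\to d_2$.
\end{lemma}

\begin{proof}
By \eqref{cond} we can choose $1/d_2<\kappa_2<\kappa_1<1/\max\{d_1,1\}$. Define $t_0=s_0$ and $t_{j+1}=t_j+m_j^2$, where $m_j=M(t_j)$, and let $z_j=\underline z(t_j)$. By \eqref{drift}, used with a slightly larger exponent, $u_-$ varies by at most $e^{-\kappa_1m_j}$ on $[t_j,t_{j+1}]$. By Lemma \ref{L-gain} and \eqref{drift},
\[
e^{-\kappa_2m_j}\le z_{j+1}-z_j\le3
\]
for every completed step. Since $m_j$ is comparable to $z_j$,
\[
\sum_je^{-\kappa_1m_j}\le\sum_je^{-cz_j}(z_{j+1}-z_j)\le Ce^{-cM_0}.
\]
This bounds the variation of $u_-$. As $z_j$ increases and $M=G_0\chi u_-e^{ku_-}z(0,s)$, the lower bound on $M$ follows. The bound $M^3<s$ follows from $|(M^3)'|\le\frac12$.

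If the solution is always trapped, then $u_-$ converges. Also $z_j\to\infty$, since otherwise its increments would be bounded below. Hence $M\to\infty$, and $m_j/z_j$ tends to some $c_\infty>0$. Inequality \eqref{drift} now holds eventually for every $\kappa_0<1/d_2$, which gives $\limsup M/\log s\le d_2$. For every $\kappa>1/d_2$, Lemma \ref{L-gain} gives, for large $j$,
\[
e^{\kappa c_\infty z_{j+1}}-e^{\kappa c_\infty z_j}\ge m_j^2=t_{j+1}-t_j .
\]
Hence $\liminf M/\log s\ge d_2$.
\end{proof}

\subsection{Estimate of the perturbation}

\begin{lemma}\label{L-nl}
There is $\delta_1>0$ independent of $K$ such that
\[
[\cU(s_1)-\alpha(s_1)\cZ]+|\alpha'(s_1)-\alpha(s_1)|\lesssim\ep^{(1+\delta_1)K}.
\]
\end{lemma}

\begin{proof}
We work on $[s_1-2M^2,s_1]$. By \eqref{crude},
\[
|\cU_1|+|\cU_2|\lesssim\ep^K\yy^{1/2},\qquad|\nabla\cU_1|+|\nabla\cU_2|\lesssim\ep^K\yy^{-1/2},\qquad\cU_3\lesssim\ep^K\yy^{-1},
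\]
and $u$ is bounded. Subtract the equations of the profile from \eqref{ss}. The result has the form of Lemma \ref{L-heat}, with $F=F^{\rm lin}(\cU)+F^{\rm rem}$. Here $F^{\rm lin}$ is linear, and we claim that $|F^{\rm rem}|_*\lesssim\ep^{2K}$.

Indeed, the nonlinear terms with the slowest decay are $\cU_i\cU_3$ and $z|\nabla\cU_1|^2$ in the first two equations, and $\cU_3\nabla(uv-\bar u\bar v)$ in the flux. They are $\lesssim\ep^{2K}\yy^{-1/2}$ and $\lesssim\ep^{2K}\yy^{-1}$, respectively. The residual of the profile is negligible. So are the $f_i$, because $\yy\le C\tau^{-1/2}$ and $\tau\le e^{-M^3/2}$.

Let $A'+A=2\ell(\cU)$ with $A(s_1-2M^2)=0$, and put $\cV=\cU-A\cZ$. Then $A\lesssim\ep^K$ and $A'=A+2\ell(\cV)$. So $\cV$ satisfies the same equations as $\cU$ with the extra term $-2\ell(\cV)\cZ$, up to a negligible error.

Let $V$ be the pair $(\Phi,\psi)$ associated with $\cV$. Let $\zeta(r)$ be a cutoff supported in $(-1,1/\ep)$ and equal to $1$ on $[-\frac12,1/\ep-1]$. Then
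\[
\partial_s(\zeta V)=\widetilde{\mathbb L}(\zeta V)+\widetilde F,\qquad\|\widetilde F\|\lesssim\ep^{2K}.
\]
To see this, note first that the linearizations in the two sets of variables agree up to a multiple of the residual. Next, $\nabla\cdot(\phi\,y)=2(\partial_r+p)\phi$ for radial $\phi$, so the flux $F_4$ enters $\widetilde F$ without a derivative. Finally, the commutator with $\zeta$ is negligible: on the left by Lemma \ref{L-core}, and on the right because of the weight $e^{-\Lambda r}$. Lemma \ref{L-semi} now gives
\begin{equation}\label{L2}
\|\zeta V(s)\|\lesssim\ep^{2K}\quad\text{for }s_1-M^2\le s\le s_1 .
\end{equation}

Interior estimates for the heat equation bound the local $C^{1/2}$ norms of $\nabla\cV_1$, $\nabla\cV_2$ and $\cV_3$ by $\ep^{K-C}$. On unit intervals in $r$ we apply $\|f\|_{C^1}\le C\|f\|_{L^2}^{1/4}\|f\|_{C^{3/2}}^{3/4}$ to $V$, and for $r\le-\frac14$ we use Lemma \ref{L-core}. We obtain, with $C_2$ independent of $K$,
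\[
|\cV|+|\nabla\cV_1|+|\nabla\cV_2|\lesssim\yy^{C_2}\ep^{5K/4}\quad\text{for }r\le1/\ep-2 .
\]
On the other hand, by Lemma \ref{L-app}(iii), every term of $F^{\rm lin}(\cV)$ decays faster than $|\cdot|_*$ requires, by a factor $\yy^{-1/2}$. This factor is negligible for $r\ge1/\ep-2$. Hence, for some $\delta_1\in(0,1)$ depending only on $C_2$,
\[
|F^{\rm lin}(\cV)|_*\lesssim\sup_y\min\big\{\yy^{C_2+1}\ep^{5K/4},\ \yy^{-1/2}\ep^K\big\}\le\ep^{(1+\delta_1)K}.
\]
Also $\ell(\cV)\lesssim\ep^{2K}$ by \eqref{L2}. Lemma \ref{L-heat} on $[s_1-M^2,s_1]$ gives $[\cV(s_1)]\lesssim\ep^{(1+\delta_1)K}$. Since $\alpha(s_1)=A(s_1)+\ell(\cV(s_1))$, the first estimate follows.

For the second, apply $\ell$ to the equation for $\zeta V$ and integrate by parts. This gives $\partial_s\ell(\cV)\lesssim\ep^{2K}$, and therefore $\partial_s\ell(\cU)-\ell(\cU)\lesssim\ep^{2K}$. The derivative $\alpha'(s_1)$ differs from $\partial_s\ell(\cU)$ at $s_1$ only through $u_-'$ and $M'$, which are negligible by \eqref{drift}.
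\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Fix $K$ so large that all the requirements above are met and the bound in Lemma \ref{L-nl} is at most $\ep^{K+1}$. Take admissible data. By \eqref{al0} there is an interval $[h_-,h_+]$ on which \eqref{tr1} holds at $s_0$, and such that $\alpha(s_0)=\pm\ep(s_0)^K$ for $h=h_\pm$.

As long as the solution is trapped, it can be continued by Lemma \ref{L-loc}. All conditions in \eqref{tr2} then hold with room to spare, by Lemmas \ref{L-par} and \ref{L-nl}. So it can cease to be trapped only through \eqref{tr1}. When $|\alpha|=\ep^K$, Lemma \ref{L-nl} and \eqref{drift} give $(|\alpha|\ep^{-K})'\ge\frac12$, so the exit is transversal. Consequently, the values of $h$ which lead to an exit with $\alpha>0$, and those which lead to an exit with $\alpha<0$, form two disjoint relatively open subsets of $[h_-,h_+]$. They contain $h_+$ and $h_-$, respectively. By connectedness, there is $h$ for which the solution is trapped for all $s\ge s_0$.

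For this $h$, the solution exists on $[0,T)$ and $\|g-\bar g\|_{L^\infty}\le\ep(s)$. By Lemma \ref{L-app}, $\|\bar g\|_{L^\infty}$ lies between two positive constants. This gives the blow-up rate in Theorem \ref{T1}. By Lemma \ref{L-par}, $u(0,t)$ converges to a point of $I$ and $M\sim d_2\log\log\frac1{T-t}$. Since $\rho=|x|^2/(4M\tau)$, Theorem \ref{T2} follows from the definition of $M$ and Lemma \ref{L-app}.

Let $\mathcal O$ be the set of data which are admissible for some $K_0$ and some correspondingly large $M_0$. It is open by \eqref{adm}. To prove density, take $(u^\flat,v^\flat,w^\flat)\in\mathcal X$ and $K_0>1+\max I+\|u^\flat\|_{L^\infty}$. Let $\zeta$ be a radial cutoff which vanishes for $|x|\le\frac12e^{-M_0}$ and equals $1$ for $|x|\ge e^{-M_0}$. Put
\[
(u_0,z_0,w_0)=\zeta\,\big(u^\flat,v^\flat e^{-ku^\flat},w^\flat\big)+(1-\zeta)\big(u^\circ,z^\circ,w^\circ+T_0\big)(\cdot,0).
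\]
The profile is constant on the support of $\zeta$, so these data are admissible for large $M_0$. They differ from $(u^\flat,v^\flat,w^\flat)$ only on $|x|\le e^{-M_0}$, and there by at most $M_0^C|x|^{-2}$. For $q<N/2$, the $L^q$ distance therefore tends to zero as $M_0\to\infty$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{L-mode}. Put
\begin{gather*}
S=2H-1,\qquad E=2-H,\qquad\Gamma=1+G,\qquad L=-\frac{G'}{G\Gamma}>0,\qquad j=\frac G{G_*},\\
\fa=1+\frac{G'}G+\mu G,\qquad\fd=H\big(\Gamma(1+2L)-3\big).
\end{gather*}
Then $j'=-\Gamma Lj$ and $H'=-\Gamma(1+L)H$, and \eqref{ode} gives
\[
\fa+\fd=(p-3)H,\qquad S\fa=(p-3)H(j-1),\qquad S\fd=(p-3)H(2H-j).
\]
On $[0,r_*)$ we have $1<j<2H$. Hence $\fa,\fd>0$ on $[0,r_*]$, and $\cR=\fa/\fd$ equals $L$ at $r_*$. Differentiating $\Gamma(1+2L)=3+\fd/H$ and $\cR=(j-1)/(2H-j)$, we find
\begin{equation}\label{LR}
SL'=\fd(L-\cR)-SL(L-1),\qquad\cR'=\frac{\Gamma(2H\cR-L)}{2H-j}.
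\end{equation}

\begin{lemma}\label{L-R}
On $[0,r_*]$ we have $L/(2H)\le\cR\le\max\{L,1\}$.
\end{lemma}

\begin{proof}
Where $2H\cR<L$, \eqref{LR} and $\fd\ge2H(L-1)$ give $\cR'<0$ and $L'>0$. So $L-2H\cR$ would stay positive and increase up to $r_*$, where it vanishes. Where $\cR>\max\{L,1\}$, \eqref{LR} gives $\cR'>0$, and also $L'<0$ if $L\ge1$. So $\cR-\max\{L,1\}$ would stay positive and increase up to $r_*$, where it is nonpositive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-mode}]
Substitute $\Psi=e^sG\cT$ in \eqref{lin0}, and use $(GH)'+pGH=\fa G$. With $D=\partial_s+\partial_r$ we obtain
\[
D^2\cT+(1+2\fa)D\cT=(H\partial_r+\fa)(D\cT+\cT_r)-(H+\fd)\cT_r .
\]
Since $G'(0)/G_0=2-p+(\mu+1)G_0$, condition \eqref{bc0} becomes $\cT_r=\cT_s$. Hence
\begin{equation}\label{ab}
a'=(\lambda-1)b,\qquad Sb'=(\lambda+\fa)a+(E\lambda+S+\fd)b,\qquad a(0)=b(0).
\end{equation}
Suppose that $(a,b)\not\equiv0$.

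\emph{Step 1: the sonic point.} Near $r_*$ let $\varkappa=(\lambda+\fa)/(E\lambda+S+\fd)$ and $n=|a|^2+|b+\varkappa a|^2$. Since $\RE(E\lambda+S+\fd)>0$, we have $n'\ge-Cn$ to the left of $r_*$ and $n'\le Cn$ to the right. So $n(r_*)=0$ would force $(a,b)\equiv0$. As $b=-\varkappa a$ at $r_*$, we conclude that $a(r_*)\ne0$, and therefore also $a(0)\ne0$.

If $\lambda=0$, then \eqref{LR} gives $S(b+La)'=(S+\fd-SL)(b+La)$. Since $(b+La)(0)\ne0$ and $\fd(r_*)>0$, the function $b+La$ would be unbounded near $r_*$. Hence $\lambda\ne0$.

\emph{Step 2: an invariant cone.} On $[0,r_*]$ define the Lipschitz functions
\[
m_1=\max\Big\{L,\frac2E\Big\},\qquad m_2=\frac{Em_1-2}{2Sm_1+E}\ge0,\qquad Z_1=b+m_1a,\qquad Z_2=b-m_2a .
\]
From \eqref{ab}, almost everywhere,
\begin{align*}
S(m_1+m_2)Z_1'&=(\lambda k_0+l_1)Z_1+(\lambda k_1+n_1)Z_2,\\
S(m_1+m_2)Z_2'&=(\lambda k_2+n_2)Z_1+(\lambda k_0+l_2)Z_2 ,
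\end{align*}
with real bounded coefficients. The definition of $m_2$ is exactly what makes the two diagonal coefficients of $\lambda$ equal. The off-diagonal coefficients are
\begin{gather*}
k_1=Sm_1^2+Em_1-1>0,\qquad k_2=1+Em_2-Sm_2^2>0,\\
n_1=\fd(m_1-\cR)-S(m_1'+m_1^2-m_1),\qquad n_2=\fa+(S+\fd)m_2+Sm_2^2-Sm_2' .
\end{gather*}
We claim that $n_1,n_2\ge0$ almost everywhere.

Where $m_1=2/E$, we have $m_2=0$ and $n_2=\fa>0$. Also $m_1'+m_1^2-m_1=2(H'+H)/E^2<0$, and $\cR\le m_1$ by Lemma \ref{L-R}. So $n_1\ge0$.

Where $m_1=L$, we have $L>1$, and $n_1=0$ by \eqref{LR}. Put $e_1=G(1+2L)/2$, so that $\fd=2H(L-1+e_1)$. Lemma \ref{L-R} and \eqref{LR} give
\[
\fa\ge L(L-1+e_1),\qquad L'\le Le_1,\qquad0<-H'\le1+L+\tfrac43e_1 .
\]
Moreover,
\[
m_2'=\frac{(H^2+4H)L'-2(3L-1)(L-1)H'}{(2SL+E)^2},\qquad(2SL+E)^2\ge8SL .
\]
Since $(3L-1)(L+1)\le4L^2$ and $5L+\frac83(3L-1)(L-1)\le8L^2$ for $L\ge1$, we get $Sm_2'\le L(L-1)+Le_1\le\fa$. So $n_2\ge0$, and the claim is proved.

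It follows that $\mathcal C=\RE(Z_1Z_2^*)$ satisfies $\mathcal C'\ge-C\,|\mathcal C|/S$ on $[0,r_*)$. At $r=0$ we have $m_2<\frac12$, so $\mathcal C(0)=(1+m_1)(1-m_2)|a(0)|^2>0$. Therefore $\mathcal C>0$ on $[0,r_*)$, and $\mathcal C(r_*)\ge0$.

\emph{Step 3: conclusion.} At $r_*$ we have
\[
\mathcal C=|a|^2\RE\big((\varkappa-m_1)(\varkappa+m_2)^*\big),\qquad\varkappa=\frac{\lambda+\fd L}{E\lambda+\fd}.
\]
For $\RE\lambda\ge0$, the point $\varkappa$ lies in the closed disc whose diameter joins $1/E$ to $L$. That disc lies in the open disc with diameter $(-m_2,m_1)$, except for the point $L$ when $m_1=L$. In that case $EL\ge2$, so $\varkappa=L$ only if $\lambda=0$, which was excluded in Step 1. Hence $\mathcal C(r_*)<0$, a contradiction.
\end{proof}

\end{document}
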